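\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\su}{\mathsf u}
\newcommand{\tW}{\widetilde W}
\newcommand{\tq}{\widetilde q}
\newcommand{\eD}{\mathrm e}
\newcommand{\iD}{\mathrm i}
\newcommand{\dD}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{{\bf (D#1)}}

\title[A short proof of stability for 2D periodic waves]{A short proof of nonlinear stability for two-dimensional periodic waves in parabolic systems with conservation laws}
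\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodrigues and Wheeler proved that diffusively spectrally stable doubly periodic waves of parabolic systems with conservation laws are nonlinearly stable under critically nonlocalized perturbations. We give a short, self-contained proof of their theorem, with the same hypotheses and the same rates. Weighting the modulated solution by the Jacobian of the modulation keeps all nonlinear terms in conservation form, so that the decay of a single norm closes the argument. Updating the phase at integer times reduces existence and regularity to a semilinear heat equation. The same induction covers the maximal decay regime.

\vspace{0.5em}
\noindent{\bf Keywords:} periodic traveling waves; conservation laws; space-modulated stability.

\vspace{0.5em}
\noindent{\bf AMS Subject Classifications:} 35B35, 35K40, 35C07, 35B10, 35B40.
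\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We revisit the stability theorem of Rodrigues and Wheeler \cite{RW} for doubly periodic traveling waves. That theorem carries the one-dimensional stability theory of \cite{JNRZ} over to the plane, and allows the conservation laws that were excluded in \cite{MR}. It concerns systems
\[
\cW_t=\Delta\cW+\partial_jG_j(\cW)+f(\cW),\qquad \cW(t,x)\in\R^n,\quad x\in\R^2,
\]
where $G_1,G_2,f$ are smooth and the first $r$ components of $f$ are identically zero. Repeated spatial indices are summed over $\{1,2\}$.

Fix a wave $U(K^{\sf T}(x-t\mathbf c))$, with $K$ invertible, $U$ smooth and $\Z^2$-periodic, and $\partial_1U,\partial_2U$ linearly independent. Writing $\cW(t,x)=W(t,K^{\sf T}(x-t\mathbf c))$ makes $U$ a steady solution of
\begin{equation}\label{eq}
W_t=\cA W+\partial_jg_j(W)+f(W),\qquad \cA:=A_{jk}\partial_j\partial_k,
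\end{equation}
where $A=K^{\sf T}K$ and $g_j(W)=K_{kj}(G_k(W)+\mathbf c_kW)$.

\subsection*{Bloch symbols}

The linearized operator and its Bloch symbols are
\[
Lv=\cA v+\partial_j(g_j'(U)v)+f'(U)v,\qquad
L_\xi=\eD^{-\iD\xi\cdot x}L\,\eD^{\iD\xi\cdot x},\quad \xi\in\Omega:=[-\pi,\pi]^2 .
\]
Each $L_\xi$ acts on $L^2_\per=L^2(\R^2/\Z^2;\C^n)$, with domain $H^2_\per$, and has compact resolvent.

\subsection*{Diffusive spectral stability}

Translation invariance gives $L_0\partial_jU=0$. The conservation laws put the first $r$ canonical vectors $e_1,\dots,e_r$, seen as constant functions, in the kernel of $L_0^*$. The first two assumptions say that there is no other critical spectrum.
\begin{enumerate}
\item[\cond1] The only eigenvalue of $L_0$ on $\iD\R$ is $0$, and its algebraic multiplicity is $r+2$.
\item[\cond2] If $\xi\in\Omega\setminus\{0\}$, every eigenvalue of $L_\xi$ has negative real part.
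\end{enumerate}
For $|\xi|\le\xi_0$, with $\xi_0$ small, let $\Pi_\xi$ be the spectral projector of $L_\xi$ for its $r+2$ eigenvalues near $0$. Fix dual bases $(q_j^\xi)$ and $(\tq_j^\xi)$ of the ranges of $\Pi_\xi$ and $\Pi_\xi^*$, smooth in $(\xi,x)$, such that
\begin{equation}\label{bases}
q_j^0=\partial_jU\quad(j=1,2),\qquad \tq^{\,0}_{2+j}=e_j\quad(1\le j\le r).
\end{equation}
They exist by analytic perturbation theory \cite[Chapter~VII]{Kato}. Let $D_\xi=(\langle\tq_j^\xi,L_\xi q_k^\xi\rangle)_{j,k}$ be the matrix of $L_\xi$ on the range of $\Pi_\xi$. At $\xi=0$ it may have Jordan blocks. The third assumption compensates for them with the weight $\Lambda_\xi=\operatorname{diag}(|\xi|I_2,I_r)$.
\begin{enumerate}
\item[\cond3] For some $C,\theta>0$, one has $|\Lambda_\xi\eD^{tD_\xi}\Lambda_\xi^{-1}|\le C\eD^{-\theta t|\xi|^2}$ whenever $t\ge0$ and $0<|\xi|\le\xi_0$.
\end{enumerate}
These are the hypotheses of \cite{RW}, and they are in force throughout.

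\subsection*{Space-modulated stability}

As in \cite{JNRZ,MR,RW}, a solution is compared with $U$ after a change of variables. Given a phase $\phi(t,x)\in\R^2$, we set
\[
V(t)=W(t)\circ(\Id-\phi(t))-U,\qquad X=(V,\nabla\phi,\partial_t\phi),
\]
and we aim at the decay of $X$. We write $V_0=W_0\circ(\Id-\phi_0)-U$. A phase $\phi_0$ with $\Delta\phi_0\in L^1$ is called \emph{sublinear} if it has no linear part, that is, if $\widehat{\nabla\phi_0}=-\iD\xi|\xi|^{-2}\otimes\widehat{\Delta\phi_0}$. Solutions of \eqref{eq} are understood to be bounded on $[0,T]\times\R^2$ for each finite $T$.

\subsection*{Main results}

The main theorem is \cite[Theorem~1.1]{RW}.

\begin{theorem}[Critical decay]\label{th:crit}
There are $\eps_0,C>0$ with the following property. If $\phi_0$ is sublinear and
\[
E_0:=\|V_0\|_{H^2\cap W^{2,4}}+\|\Delta\phi_0\|_{L^1\cap W^{1,4}}\le\eps_0,
\]
then \eqref{eq} has a unique global solution with $W(0)=W_0$, and there is a phase with $\phi(0)=\phi_0$ such that, for all $t\ge0$,
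\[
\|X(t)\|_{W^{2,4}}\le\frac{CE_0}{(1+t)^{\frac14}},\qquad
\|X(t)\|_{L^\infty}\le CE_0\frac{\ln(2+t)}{(1+t)^{\frac12}},\qquad
\|X(t)\|_{L^p}\le\frac{C_pE_0}{(1+t)^{\frac12-\frac1p}}
\]
for $2<p<\infty$, where $C_p$ is bounded on compact subsets of $(2,\infty)$.
\end{theorem}

Our argument also gives the companion result \cite[Theorem~1.2]{RW}.

\begin{theorem}[Maximal decay]\label{th:max}
There are $\eps_0,C>0$ with the following property. If
\[
E_0:=\|V_0\|_{L^1\cap H^2\cap W^{2,4}}+\|\nabla\phi_0\|_{L^1\cap H^2\cap W^{2,4}}\le\eps_0,
\]
then \eqref{eq} has a unique global solution with $W(0)=W_0$, and there is a phase with $\phi(0)=\phi_0$ such that, for all $t\ge0$,
\[
\|X(t)\|_{W^{2,p}}\le\frac{CE_0}{(1+t)^{1-\frac1p}}\quad(2\le p\le4),\qquad
\|X(t)\|_{L^p}\le\frac{CE_0}{(1+t)^{1-\frac1p}}\quad(2\le p\le\infty).
\]
Moreover, for some constant $\phi_\infty\in\R^2$ determined by $\phi_0$,
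\begin{equation}\label{orb}
\|W(t)-U(\cdot+\phi_\infty)\|_{L^p}+\|\phi(t)-\phi_\infty\|_{L^p}\le\frac{C_pE_0}{(1+t)^{\frac12-\frac1p}}\qquad(2<p\le\infty).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{RW}, estimate \eqref{orb} is stated with $U$ in place of $U(\cdot+\phi_\infty)$, and with $p=2$ included. The translation is needed, as the data $W_0=U(\cdot+\phi_0)$ with $\phi_0$ constant show. In Appendix~\ref{s:end} we prove that the case $p=2$ holds if $D_0=0$ and fails if $D_0\neq0$. Neither point affects Theorem~\ref{th:crit}.
\end{remark}

The main difficulty met in \cite{RW} is that the change of variables creates nonlinear terms which are not in conservation form. They are controlled there by propagating faster decay for $\nabla^2\phi$, for $\nabla\partial_t\phi$ and for a Bloch multiplier applied to $V$, with the help of a Leibniz rule for that multiplier. In addition, the equation for $V$ is quasilinear, so that \cite{RW} relies on a local existence theory and on $L^4$ energy estimates from \cite{MR}. Two choices make all of this unnecessary.

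First, we add to the usual unknown $V+\phi\cdot\nabla U$ the quadratic correction dictated by the Jacobian of $\Id-\phi$. The non-conservative terms then cancel exactly (Lemma~\ref{l:cons}), and it is enough to bound the nonlinearity by $\|X\|_{W^{2,4}}^2$. The invariance of balance laws under changes of variables is classical \cite[Chapter~1]{Dafermos}. For waves with a single phase $\phi$, perturbation equations in conservation form, containing a term $\partial_t(V\partial_x\phi)$, are known: see \cite[Section~4]{JZN}, and also \cite{JZ,JNRZ}. Our correction is the two-phase analogue of that term.

Second, the phase on $[m,m+1]$ is computed from the state at the integer time $m$. It is thus known in advance, and only the semilinear equation \eqref{eq} has to be solved (Lemma~\ref{l:step}). This is a discrete version of the time cutoffs used in \cite{dR,AdR}. We recover regularity from the equation for $W-U\circ(\Id-\phi)^{-1}$, an idea that we take from the forward-modulated estimates of \cite{Zumbrun,HJPR}.

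The $L^4$ setting and the use of Hausdorff--Young inequalities come from \cite{MR,RW}. Our linear analysis follows theirs in spirit, but is reduced to one pointwise bound in $\xi$. It needs neither the family of nearby waves nor any expansion of $D_\xi$. No result of \cite{MR,RW} is used. We do not discuss the three-dimensional statement in the appendix of \cite{RW}.

\subsection*{Outline}

Section~\ref{s:prelim} fixes notation and splits the initial phase. Section~\ref{s:lin} contains the linear estimate, and Section~\ref{s:nonlin} the proof of Theorem~\ref{th:crit}. Section~\ref{s:max} completes the proof of Theorem~\ref{th:max}. The appendix is not needed for either theorem.

\section{Preliminaries}\label{s:prelim}

We treat both regimes together by setting
\[
\sigma=\tfrac12\ \text{ in Theorem~\ref{th:crit}},\qquad \sigma=1\ \text{ in Theorem~\ref{th:max}}.
\]
Call $p\in[2,\infty]$ \emph{admissible} if $p>1/\sigma$. The target rate in $L^p$ is
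\[
\Gamma_p(t):=(1+t)^{\frac1p-\sigma},\qquad\text{multiplied by $\ln(2+t)$ when $(\sigma,p)=(\tfrac12,\infty)$.}
\]
Constants implied by $\lesssim$ depend only on the system, the wave and $p$. In estimates involving $\Gamma_p$, they are uniform for $p\in[2,\infty]$ if $\sigma=1$, and locally uniform for $p\in(2,\infty)$ if $\sigma=\frac12$. We often use the embeddings $W^{2,4}\subset W^{1,\infty}$ and $H^2\subset H^{3/2}\subset W^{1,4}\cap L^\infty$, which hold on the plane and on the torus.

\subsection{The Floquet-Bloch transform}

Our conventions are $\widehat h(\xi)=\int\eD^{-\iD\xi\cdot x}h(x)\dD x$ and
\[
\check h(\xi,x)=\sum_{k\in\Z^2}\eD^{-\iD\xi\cdot(x+k)}h(x+k),\qquad
h(x)=\frac1{(2\pi)^2}\int_\Omega\eD^{\iD\xi\cdot x}\,\check h(\xi,x)\dD\xi .
\]
Thus the values $h(x+k)$ are the Fourier coefficients of $\xi\mapsto\eD^{\iD\xi\cdot x}\check h(\xi,x)$. We use the second formula to define $\check h$ whenever it holds with some $\check h\in L^1(\Omega;L^2_\per)$, which is then unique. The transform turns $\nabla$ into $\nabla+\iD\xi$ and commutes with multiplication by periodic functions, so it turns $L$ into $L_\xi$. If $\widehat h$ is integrable and supported in $\Omega$, then $\check h(\xi,x)=\widehat h(\xi)$. The Parseval and Hausdorff--Young theorems for Fourier series, with Minkowski's inequality, give for $j\in\N$ and $2\le p\le\infty$
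\begin{equation}\label{HY}
\|\check h\|_{L^2(\Omega;H^j_\per)}\simeq\|h\|_{H^j},\quad
\|\check h\|_{L^\infty(\Omega;L^1_\per)}\le\|h\|_{L^1},\quad
\|h\|_{W^{j,p}}\lesssim\|\check h\|_{L^{p'}(\Omega;W^{j,p}_\per)}.
\end{equation}
By scaling, for $c>0$,
\begin{equation}\label{gauss}
\big\||\xi|^\kappa\eD^{-ct|\xi|^2}\big\|_{L^q(\Omega)}\lesssim(1+t)^{-\frac\kappa2-\frac1q}\qquad\text{if $\kappa\ge0$ or $\kappa>-2/q$.}
\end{equation}

\subsection{Splitting of the initial phase}

\begin{lemma}\label{l:data}
One can write $\phi_0=\phi^\flat+\phi^\sharp$, with real terms, where $\widehat{\nabla\phi^\flat}=\iD\xi\otimes\varphi$ for a function $\varphi$ supported in $\Omega$, and
\[
|\varphi(\xi)|\lesssim E_0|\xi|^{2\sigma-3},\qquad
\|\phi^\sharp\|_{L^{1/\sigma}\cap H^2\cap W^{3,4}}+\|\nabla\phi_0\|_{W^{2,4}}\lesssim E_0 .
\]
If $\sigma=1$, then also $\|\phi^\sharp\|_{H^3}\lesssim E_0$.
\end{lemma}

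\begin{proof}
Take a real Schwartz function $\zeta$ with $\widehat\zeta$ supported in $\Omega$ and equal to $1$ near $0$. Set $\phi^\flat=\zeta*\phi_0$ and $\varphi=-\widehat\zeta\,|\xi|^{-2}\widehat{\Delta\phi_0}$. The bound on $\varphi$ follows from $|\widehat{\Delta\phi_0}|\lesssim E_0|\xi|^{2\sigma-1}$. Since $|\xi|^{-1}\in L^{4/3}(\Omega)$, it gives $\|\nabla\phi^\flat\|_{W^{2,4}}\lesssim E_0$.

If $\sigma=\frac12$, then $\phi^\sharp$ is obtained from $\Delta\phi_0\in L^2\cap W^{1,4}$ through the multiplier $(\widehat\zeta-1)|\xi|^{-2}$. By Mikhlin's theorem, this multiplier gains two derivatives in $L^2$ and in $L^4$. If $\sigma=1$, use $\nabla\phi^\sharp=\nabla\phi_0-\zeta*\nabla\phi_0$ and $\|\phi_0-\zeta*\phi_0\|_{L^q}\le\||x|\zeta\|_{L^1}\|\nabla\phi_0\|_{L^q}$.
\end{proof}

In particular, for small $E_0$ the map $\Id-\phi_0$ is a diffeomorphism of $\R^2$.

\section{Linear estimates}\label{s:lin}

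\subsection{Linear phase separation}

For $w\in L^2_\per$, let $a(w)\in\C^2$ be such that $a(w)\cdot\nabla U$ is the orthogonal projection of $w$ onto the span of $\partial_1U,\partial_2U$. The components of $a(w)$ are scalar products of $w$ with fixed smooth real functions. We measure $w$ by
\[
[w]_\xi:=|\xi|\,|a(w)|+\|w-a(w)\cdot\nabla U\|_{H^{3/2}_\per}\ \lesssim\ \|w\|_{H^{3/2}_\per}.
\]
Let $m(w)\in\C^r$ denote the mean of the first $r$ components of $w$. We set $\Pi_\xi=0$ for $|\xi|>\xi_0$.

\begin{lemma}\label{l:bloch}
There is $c>0$ such that, for $\xi\in\Omega\setminus\{0\}$ and $t\ge0$,
\begin{align}
[\eD^{tL_\xi}\Pi_\xi w]_\xi&\lesssim\eD^{-ct|\xi|^2}\big(|\xi|\,\|w\|_{L^1_\per}+|m(w)|\big),\label{crit}\\
\|\eD^{tL_\xi}(I-\Pi_\xi)w\|_{H^{3/2}_\per}&\lesssim\eD^{-ct}\min\big\{\|(I-\Pi_\xi)w\|_{H^2_\per},\ t^{-\frac34}\|w\|_{L^2_\per}\big\},\label{gap}\\
|a(L_\xi w)|&\lesssim[w]_\xi.\label{aL}
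\end{align}
\end{lemma}

\begin{proof}
Let $|\xi|\le\xi_0$ and let $\alpha_j=\langle\tq_j^\xi,w\rangle$ be the coordinates of $\Pi_\xi w$. By \eqref{bases} and smoothness in $\xi$,
\[
|\Lambda_\xi\alpha|\lesssim|\xi|\,\|w\|_{L^1_\per}+|m(w)|,\qquad
\Big[\sum_j\beta_jq_j^\xi\Big]_\xi\lesssim|\Lambda_\xi\beta|\quad\text{for all }\beta\in\C^{r+2}.
\]
Taking $\beta=\eD^{tD_\xi}\alpha$ and using \cond3 proves \eqref{crit}.

The operators $L_\xi$ are first-order perturbations of $\cA$. They are therefore sectorial, with graph norm equivalent to the $H^2_\per$ norm, uniformly in $\xi\in\Omega$. By \cond2 and continuity of eigenvalues, $L_0$ has no spectrum in $\{\Re\lambda>0\}$. By \cond1, \cond2 and compactness, the spectrum of $L_\xi$ on the range of $I-\Pi_\xi$ lies to the left of a fixed sectorial contour contained in $\{\Re\lambda<0\}$. On that contour the restricted resolvent is $O(1/|\lambda|)$, uniformly in $\xi$. The contour integral for the semigroup then shows that $\eD^{tL_\xi}(I-\Pi_\xi)$ has norm $O(\eD^{-ct})$ on $L^2_\per$ and on $H^2_\per$, and norm $O(t^{-1}\eD^{-ct})$ from $L^2_\per$ to $H^2_\per$. Interpolation gives \eqref{gap}.

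For \eqref{aL}, split $w$ into $a(w)\cdot\nabla U$ and the remainder. On the first part $L_\xi=L_\xi-L_0=O(|\xi|)$. On the second, move $L_\xi$ onto the smooth functions that define $a$.
\end{proof}

\subsection{Conservative forcing}

The next proposition is the only large-time estimate that the induction requires.

\begin{proposition}\label{p:lin}
Let $T\ge0$, $E\ge E_0$, and let $v\in C([0,T];L^4)$ be real. Suppose that $u=\phi^\flat\cdot\nabla U+v$ solves
\begin{equation}\label{lin}
(\partial_t-L)u=\partial_kN_k+N_0,
\end{equation}
where the first $r$ components of $N_0$ vanish and
\[
\|v(0)\|_{L^{1/\sigma}\cap H^2}\le E,\qquad
\|N_0(t)\|_{L^2}+\|(N_1,N_2)(t)\|_{H^1}\le E(1+t)^{\frac12-2\sigma}.
\]
Then $\check v(t)\in L^1(\Omega;L^2_\per)$. Define real functions $\psi$ and $z$ by
\[
\widehat{\psi-\phi^\flat}=\mathbf 1_\Omega\,a(\check v),\qquad u=z+\psi\cdot\nabla U .
\]
For admissible $p$ and $0\le s\le t\le T$ with $t-s\le1$, they satisfy
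\[
\|z(t)\|_{L^p}+\|\nabla\psi(t)\|_{W^{2,p}}+\|\psi(t)-\psi(s)\|_{W^{3,p}}\lesssim E\,\Gamma_p(t),\qquad
\|\psi(0)-\phi^\flat\|_{W^{3,p}}\lesssim E .
\]
If moreover $p\le4$, then $\|z(t)\|_{W^{1,p}}\lesssim E\,\Gamma_p(t)$. The constants do not depend on $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: representation.} Write $\cN=\partial_kN_k+N_0$ and $v_0=v(0)$. For $\xi\ne0$ set
\[
\su(t,\xi)=\eD^{tL_\xi}\big(\varphi(\xi)\cdot\nabla U+\check v_0(\xi)\big)+\int_0^t\eD^{(t-s)L_\xi}\check\cN(s,\xi)\dD s .
\]
We claim that $\check v=\su-\varphi\cdot\nabla U$. The function $v$ solves
\[
(\partial_t-L)v=\cN+L(\phi^\flat\cdot\nabla U).
\]
Since $L\partial_jU=0$, the last term involves only $\nabla\phi^\flat$ and $\nabla^2\phi^\flat$. Its Bloch transform is $L_\xi(\varphi\cdot\nabla U)=O(|\xi||\varphi|)$, which lies in $L^{4/3}(\Omega;L^2_\per)$. Now $\su-\varphi\cdot\nabla U$ solves the transformed Cauchy problem, so by parabolic smoothing it belongs to $C([0,T];L^{4/3}(\Omega;H^{3/2}_\per))$. By \eqref{HY} it is the transform of a solution in $C([0,T];L^4)$. Such solutions are unique, by Duhamel's formula for $\eD^{t\cA}$ and Gronwall's lemma. This proves the claim. Consequently, on $\Omega$,
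\begin{equation}\label{rep}
\check z=\su-a(\su)\cdot\nabla U,\qquad
\widehat{\nabla\psi}=\iD\xi\otimes a(\su),\qquad
\widehat{\partial_t\psi}=a(L_\xi\su+\check\cN).
\end{equation}

\emph{Step 2: pointwise bound.} Let $\nu=\|\check N_0\|_{L^2_\per}+\|(\check N_1,\check N_2)\|_{H^1_\per}$, so that $\|\nu(s)\|_{L^2(\Omega)}\lesssim E(1+s)^{\frac12-2\sigma}$. The form of $\cN$ gives
\[
\|\check\cN\|_{L^2_\per}\lesssim\nu,\qquad |m(\check\cN)|=|\xi_k\,m(\check N_k)|\lesssim|\xi|\,\nu .
\]
Also $m(\varphi\cdot\nabla U)=0$, and $(I-\Pi_\xi)\partial_jU=(\Pi_0-\Pi_\xi)\partial_jU$ is $O(|\xi|)$ in $H^2_\per$. Hence \eqref{crit} and \eqref{gap} give
\begin{equation}\label{point}
\begin{aligned}
[\su(t,\xi)]_\xi\lesssim{}&\eD^{-ct|\xi|^2}\big(|\xi||\varphi|+\|\check v_0\|_{L^1_\per}\big)+\eD^{-ct}\big(|\xi||\varphi|+\|\check v_0\|_{H^2_\per}\big)\\
&+\int_0^t\Big(|\xi|\,\eD^{-c(t-s)|\xi|^2}+(t-s)^{-\frac34}\eD^{-c(t-s)}\Big)\nu(s,\xi)\dD s .
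\end{aligned}
\end{equation}

\emph{Step 3: integration in $\xi$.} We take the $L^{p'}(\Omega)$ norm, using \eqref{gauss} and H\"older's inequality. The terms containing $\varphi$ are $O(E\,\Gamma_p)$, because $|\xi||\varphi|\lesssim E|\xi|^{2\sigma-2}$ and admissibility means $2\sigma-2>-2/p'$. So are the terms containing $v_0$: by \eqref{HY}, $\|\check v_0\|_{H^2_\per}$ is $O(E)$ in $L^2(\Omega)$, and $\|\check v_0\|_{L^1_\per}$ is $O(E)$ in $L^\infty(\Omega)$ when $\sigma=1$. The integral contributes at most a multiple of
\[
E\int_0^t\Big((1+t-s)^{\frac1p-1}+(t-s)^{-\frac34}\eD^{-c(t-s)}\Big)(1+s)^{\frac12-2\sigma}\dD s\lesssim E\,\Gamma_p(t).
\]
To check this, split the integral at $t/2$. The factor $(1+s)^{\frac12-2\sigma}$ is $(1+s)^{-1/2}$ or $(1+s)^{-3/2}$, and a logarithm survives only when $(\sigma,p)=(\frac12,\infty)$. We have proved that
\[
\big\|[\su(t,\xi)]_\xi+\nu(t,\xi)\big\|_{L^{p'}(\Omega)}\lesssim E\,\Gamma_p(t).
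\]
By \eqref{aL}, the integrand dominates the three quantities in \eqref{rep}, the first being measured in $H^{3/2}_\per$. Thus \eqref{HY} gives the bounds on $z$ and $\nabla\psi$, and a bound on $\partial_t\psi$ in $W^{3,p}$, which we integrate over $[s,t]$. Finally $\|\psi(0)-\phi^\flat\|_{W^{3,p}}\lesssim\|a(\check v_0)\|_{L^2(\Omega)}\lesssim E$.
\end{proof}

\section{Nonlinear stability}\label{s:nonlin}

In this section, phases are such that $(\nabla\phi,\partial_t\phi)$ is continuous in time and small in $W^{2,4}$. Then $\Phi=\Id-\phi$ is a $C^2$ diffeomorphism at each time, and $\Phi$ and $\Phi^{-1}$ have bounded derivatives of orders one and two. Composition with either map is therefore bounded on $W^{j,p}$ for $j\le2$. Recall also that bounded solutions of \eqref{eq} are smooth for $t>0$.

\subsection{Conservative separation of the phase}

\begin{lemma}\label{l:cons}
Let $W$ solve \eqref{eq}, with $\|X(t)\|_{W^{2,4}}$ sufficiently small. Set $J=\det(I-\nabla\phi)$ and
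\[
Q=(J-1)V+\det(\nabla\phi)\,U,\qquad u=V+\phi\cdot\nabla U+Q .
\]
Then $u$ solves \eqref{lin}, where the first $r$ components of $N_0$ vanish and, at each time,
\begin{equation}\label{quad}
\|Q\|_{H^2}+\|N_0\|_{L^2}+\|(N_1,N_2)\|_{H^1}\lesssim\|X\|_{W^{2,4}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For an arbitrary smooth $W$, let $\cR(W)=W_t-\cA W-\partial_jg_j(W)-f(W)$ and $\tW=W\circ\Phi=U+V$. Let $B$ be the inverse of the matrix $(\partial_k\Phi_j)_{j,k}$, so that $(\partial_jW)\circ\Phi=B_{kj}\partial_k\tW$. Piola's identity $\partial_k(JB_{kj})=0$ and Jacobi's formula $\partial_tJ=-\partial_k(JB_{kj}\partial_t\phi_j)$ give
\begin{equation}\label{piola}
J\,\cR(W)\circ\Phi=\partial_t(J\tW)-\partial_kF_k-Jf(\tW),
\end{equation}
where
\[
F_k=JB_{kj}\big(A_{jl}B_{il}\partial_i\tW+g_j(\tW)-\partial_t\phi_j\,\tW\big).
\]
The quantities $J\tW$, $F_k$ and $Jf(\tW)$ are smooth functions of $x$ and of $Z=(V,\nabla V,\nabla\phi,\partial_t\phi)$, periodic in $x$. Expand them to first order at $Z=0$. Since $J=1-\operatorname{div}\phi+\det\nabla\phi$, the remainder of $J\tW$ is $Q$. Call the other remainders $R_k$ and $R_0$. The first $r$ components of $R_0$ vanish because those of $f$ do.

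The terms of order zero in \eqref{piola} add up to $\cR(U)=0$. To identify the linear terms, apply \eqref{piola} to $\eps(V,\phi)$, with $(V,\phi)$ smooth and compactly supported, and differentiate at $\eps=0$. The corresponding function $W$ is
\[
(U+\eps V)\circ(\Id-\eps\phi)^{-1}=U+\eps(V+\phi\cdot\nabla U)+O(\eps^2),
\]
so the linear terms add up to $(\partial_t-L)(V+\phi\cdot\nabla U)$. This is an identity between linear differential operators, hence it holds for all $(V,\phi)$. When $\cR(W)=0$ we obtain
\[
(\partial_t-L)(V+\phi\cdot\nabla U)+\partial_tQ=\partial_kR_k+R_0 .
\]
Subtracting $LQ$ from both sides gives \eqref{lin}, with
\[
N_k=R_k-A_{kl}\partial_lQ-g_k'(U)Q,\qquad N_0=R_0-f'(U)Q .
\]

We have $\|Z\|_{L^\infty}\lesssim\|Z\|_{W^{1,4}}\lesssim\|X\|_{W^{2,4}}$, and Taylor's formula gives $|R_j|+|\nabla R_j|\lesssim|Z|(|Z|+|\nabla Z|)$ for $j=0,1,2$. Hence $\|R_j\|_{H^1}\lesssim\|X\|^2_{W^{2,4}}$. Finally, $Q$ is a polynomial in $(V,\nabla\phi)$ with smooth periodic coefficients and no term of degree less than two. Since $W^{2,4}$ is an algebra and $W^{2,4}\cdot W^{2,4}\subset H^2$, estimate \eqref{quad} follows.
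\end{proof}

\subsection{Existence and smoothing over a unit time}

\begin{lemma}\label{l:step}
Let a phase $\phi$ be given on $[0,1]$, and set $b_p=\sup_{[0,1]}\|(\nabla\phi,\partial_t\phi)\|_{W^{2,p}}$. If $\|V(0)\|_{W^{2,4}}+b_4$ is sufficiently small, then \eqref{eq} has a unique solution on $[0,1]$ with datum $W(0)$, and $V\in C([0,1];L^4)$. For $p\in\{2,4\}$ such that $\|V(0)\|_{W^{2,p}}+b_p<\infty$,
\begin{equation}\label{step}
\sup_{[0,1]}\|V\|_{W^{2,p}}\lesssim\|V(0)\|_{W^{2,p}}+b_p,\qquad
\|V(1)\|_{W^{2,p}}\lesssim\|V(0)\|_{W^{1,p}}+b_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=U\circ\Phi^{-1}$ and $w=W-Y=V\circ\Phi^{-1}$. It suffices to prove \eqref{step} for $w$. Equation \eqref{eq} reads
\begin{equation}\label{mild}
w(t)=\eD^{t\cA}w(0)+\int_0^t\eD^{(t-s)\cA}\big(H(s,w(s))-\cR(Y)(s)\big)\dD s,
\end{equation}
where $H(t,w)=\partial_j\big(g_j(Y+w)-g_j(Y)\big)+f(Y+w)-f(Y)$.

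By the chain rule, $\cR(Y)\circ\Phi$ is a smooth function of $(x,\nabla\phi,\nabla^2\phi,\partial_t\phi)$, periodic in $x$. It vanishes when the last three arguments do, and these are small in $L^\infty$. Hence $\|\cR(Y)\|_{W^{1,p}}\lesssim b_p$. Since $Y$ is bounded in $W^{2,\infty}$, the map $H(t,\cdot)$ is Lipschitz from the unit ball of $W^{2,4}$ to $W^{1,4}$, and on that ball $\|H(t,w)\|_{W^{1,p}}\lesssim\|w\|_{W^{2,p}}$. Finally, for $t\le1$, the heat semigroup $\eD^{t\cA}$ maps $W^{1,p}$ to $W^{2,p}$ with norm $O(t^{-1/2})$.

Equip $C([0,1];W^{2,4})$ with the norm $\sup_t\eD^{-\lambda t}\|w(t)\|_{W^{2,4}}$. For a fixed large $\lambda$, the right-hand side of \eqref{mild} is $\frac12$-Lipschitz on the ball of radius $\eD^{-\lambda}$. It preserves this ball if the data are small. This yields a solution, and $V=w\circ\Phi$ is continuous in $L^4$. The same weighted estimate bounds the Picard iterates in $H^2$ when the data allow $p=2$. From \eqref{mild}, for $j\in\{1,2\}$,
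\[
\|w(t)\|_{W^{2,p}}\lesssim t^{\frac j2-1}\|w(0)\|_{W^{j,p}}+b_p+\int_0^t(t-s)^{-\frac12}\|w(s)\|_{W^{2,p}}\dD s .
\]
Inserting this inequality once into itself and applying Gronwall's lemma removes the integral, which proves \eqref{step}. The same Gronwall argument, applied in $L^\infty$ to the difference of two bounded solutions of \eqref{eq}, gives uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{th:crit}}\label{s:proof}

We keep $\sigma\in\{\frac12,1\}$ general. Fix a smooth $\rho:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Starting from $\phi_0$, the phase is defined by the rule
\begin{equation}\label{rule}
\phi_{m+1}=\psi(m),\qquad \phi(t)=\phi_m+\rho(t-m)(\phi_{m+1}-\phi_m)\quad\text{for }m\le t\le m+1 .
\end{equation}
Here $\psi$ is the function that Proposition~\ref{p:lin} associates with the unknown $u$ of Lemma~\ref{l:cons}. Note that $\psi(m)$ depends only on $u(m)$ and $\phi^\flat$, and that $\partial_t\phi$ vanishes at integer times.

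We shall choose a large $M$, and then a small $\eps_0$. Implied constants do not depend on $M$. We prove by induction on $\ell\in\N$ that $W$ and $\phi$ are defined on $[0,\ell]$, obey \eqref{rule} for $m<\ell$, and satisfy
\begin{equation}\label{ind}
\|X(t)\|_{W^{2,4}}\le ME_0\,\Gamma_4(t),\qquad 0\le t\le\ell .
\end{equation}
For $\ell=0$ this follows from Lemma~\ref{l:data}. Assume that it holds for some $\ell$.

\emph{Step 1: the linear estimate applies.} The function
\[
v=u-\phi^\flat\cdot\nabla U=V+Q+(\phi-\phi_0+\phi^\sharp)\cdot\nabla U
\]
belongs to $C([0,\ell];L^4)$. By Lemma~\ref{l:data} and \eqref{quad}, $\|v(0)\|_{L^{1/\sigma}\cap H^2}\lesssim E_0$; when $\sigma=1$ we also use $\|Q(0)\|_{L^1}\lesssim\|(V_0,\nabla\phi_0)\|_{L^2}^2$. Since $\Gamma_4(t)^2=(1+t)^{\frac12-2\sigma}$, Lemma~\ref{l:cons} and \eqref{ind} show that Proposition~\ref{p:lin} applies on $[0,\ell]$, with some
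\[
E\lesssim E_0+M^2E_0^2 .
\]
They also give $\|Q(t)\|_{H^2}\lesssim E\,\Gamma_p(t)$ for all admissible $p$. We can now define $\phi_{\ell+1}$, and $\phi$ on $[\ell,\ell+1]$, by \eqref{rule}.

\emph{Step 2: bounds on the phase, and on $V$ with one derivative.} Let $\delta_m=\phi_{m+1}-\phi_m$ for $0\le m\le\ell$. Then
\[
\delta_0=(\psi(0)-\phi^\flat)-\phi^\sharp,\qquad \delta_m=\psi(m)-\psi(m-1)\quad(m\ge1).
\]
By Proposition~\ref{p:lin} and Lemma~\ref{l:data}, for admissible $p$,
\begin{equation}\label{incr}
\|\delta_m\|_{W^{1,p}}\lesssim E\,\Gamma_p(m),\qquad \|\delta_m\|_{W^{3,4}}\lesssim E\,\Gamma_4(m).
\end{equation}
For $m\le t\le m+1$, with $\rho$ and $\rho'$ evaluated at $t-m$, we have
\begin{equation}\label{phase}
\nabla\phi(t)=\nabla\psi(m)-(1-\rho)\nabla\delta_m,\qquad \partial_t\phi(t)=\rho'\,\delta_m .
\end{equation}
If moreover $t\le\ell$, comparing the two decompositions of $u$ gives
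\begin{equation}\label{V}
V(t)=z(t)+\big(\psi(t)-\psi(m)+(1-\rho)\delta_m\big)\cdot\nabla U-Q(t).
\end{equation}
Therefore
\begin{equation}\label{low}
\|V(m)\|_{W^{1,4}}+\sup_{[m,m+1]}\|(\nabla\phi,\partial_t\phi)\|_{W^{2,4}}\lesssim E\,\Gamma_4(m),\qquad 0\le m\le\ell .
\end{equation}

\emph{Step 3: regaining a derivative.} We have $\|V(\ell)\|_{W^{2,4}}\lesssim E\,\Gamma_4(\ell)$. For $\ell=0$ this is an assumption. For $\ell\ge1$ it follows from \eqref{low} and the second estimate in \eqref{step}, applied on $[\ell-1,\ell]$. Lemma~\ref{l:step} now extends $W$ to $[\ell,\ell+1]$. By \eqref{low} and the first estimate in \eqref{step},
\[
\|X(t)\|_{W^{2,4}}\le C_*(E_0+M^2E_0^2)\,\Gamma_4(t),\qquad \ell\le t\le\ell+1,
\]
with $C_*$ independent of $\ell$ and $M$. Choose $M\ge2C_*$, large enough for the case $\ell=0$. Then choose $\eps_0\le M^{-2}$, with $M\eps_0$ small enough for Lemmas~\ref{l:cons} and~\ref{l:step} to apply. This proves \eqref{ind} for $\ell+1$ and closes the induction.

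The solution is thus global, \eqref{ind} holds for all times, and $E\lesssim E_0$. Inserting Proposition~\ref{p:lin} and \eqref{incr} into \eqref{phase} and \eqref{V} gives
\begin{equation}\label{Lp}
\|X(t)\|_{L^p}\lesssim E_0\,\Gamma_p(t)\qquad\text{for all admissible }p\text{ and all }t\ge0 .
\end{equation}
With $\sigma=\frac12$, estimates \eqref{ind} and \eqref{Lp} are Theorem~\ref{th:crit}.\qed

\section{Maximal decay regime}\label{s:max}

\subsection*{Proof of Theorem~\ref{th:max}}

Let $\sigma=1$. Subsection~\ref{s:proof} has already given global existence, the $W^{2,4}$ bound and all the $L^p$ bounds on $X$. Now $p=2$ is admissible and $\|\phi^\sharp\|_{H^3}\lesssim E_0$, so the proof of \eqref{low} also gives
\[
\|V(m)\|_{H^1}+\sup_{[m,m+1]}\|(\nabla\phi,\partial_t\phi)\|_{H^2}\lesssim E_0\,\Gamma_2(m).
\]
Using \eqref{step} with $p=2$, as in Step~3, we get $\|X(t)\|_{H^2}\lesssim E_0\,\Gamma_2(t)$. The range $2<p<4$ follows by H\"older's inequality.

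It remains to prove \eqref{orb}. The function $\varphi$ is now integrable, and $\phi^\flat$ differs from its inverse Fourier transform by a constant, which we call $\phi_\infty$. Then $\psi-\phi_\infty$ has Fourier transform $\mathbf 1_\Omega\,a(\su)$. We repeat the proof of \eqref{point}, using $|a(w)|\le|\xi|^{-1}[w]_\xi$ on the range of $\Pi_\xi$ and $|a(w)|\lesssim\|w\|_{H^{3/2}_\per}$ on its kernel. This gives
\begin{equation}\label{point2}
\begin{aligned}
|a(\su(t,\xi))|\lesssim{}&E_0|\xi|^{-1}\eD^{-ct|\xi|^2}+\eD^{-ct}\big(E_0+\|\check v_0\|_{H^2_\per}\big)\\
&+\int_0^t\Big(\eD^{-c(t-s)|\xi|^2}+(t-s)^{-\frac34}\eD^{-c(t-s)}\Big)\nu(s,\xi)\dD s .
\end{aligned}
\end{equation}
Recall that $\|\nu(s)\|_{L^2(\Omega)}\lesssim E_0(1+s)^{-3/2}$. By \eqref{gauss}, each term is $O(E_0(1+t)^{\frac1p-\frac12})$ in $L^{p'}(\Omega)$, and only the first one requires $p>2$. Since $\|\phi(t)-\psi(t)\|_{L^p}\lesssim E_0\,\Gamma_p(t)$ by \eqref{rule} and \eqref{incr}, this proves the bound on $\phi-\phi_\infty$. The bound on $W-U(\cdot+\phi_\infty)$ follows from
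\[
\big|\big(W-U(\cdot+\phi_\infty)\big)\circ\Phi\big|\le|V|+\|\nabla U\|_{L^\infty}|\phi-\phi_\infty| .
\]
This completes the proof.\qed

\appendix

\section{The endpoint \texorpdfstring{$p=2$}{p=2} in the estimate of the phase}\label{s:end}

\begin{proposition}
If $D_0=0$, then \eqref{orb} holds for $2\le p\le\infty$, with a constant independent of $p$. If $D_0\ne0$, there are no $\eps_0,C>0$ for which \eqref{orb} holds with $p=2$ for all the data of Theorem~\ref{th:max}.
\end{proposition}

\begin{proof}
Split matrices into blocks of sizes $2$ and $r$. Let $b(t,\xi)$ be the upper right block of $\eD^{tD_\xi}$, and let $\beta(t)$ be its norm in $L^2(\{|\xi|\le\xi_0\})$. By \cond3, the other blocks are bounded and $|b|\lesssim|\xi|^{-1}\eD^{-\theta t|\xi|^2}$.

\emph{Step 1: $\beta$ is bounded if and only if $D_0=0$.} By \eqref{bases}, only the upper right block of $D_0$ can be nonzero. The lower left block of $D_\xi$ is $O(|\xi|^2)$. Indeed, at $\xi=0$ the derivative in $\xi_k$ of its $j$-th column is $\iD\,m\big(\partial_j(2A_{kl}\partial_lU+g_k(U))\big)=0$. For $\xi=\lambda\omega$ with $\lambda>0$ and $|\omega|=1$, we thus have
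\[
\Lambda_\xi D_\xi\Lambda_\xi^{-1}=\lambda S(\omega)+O(\lambda^2).
\]
The matrix $S(\omega)$ has the same upper right block as $D_0$. Its diagonal blocks are odd in $\omega$ and its other blocks are even, so $S(-\omega)$ is conjugate to $-S(\omega)$ by $\operatorname{diag}(-I_2,I_r)$. Letting $\lambda\to0$ in \cond3, with $t=s/\lambda$, shows that $\eD^{sS(\omega)}$ is bounded for $s\ge0$, hence for all real $s$. Its upper right block $b_0(s,\omega)$ is therefore a trigonometric polynomial in $s$. It vanishes if $D_0=0$. Otherwise $\partial_sb_0(0,\omega)\neq0$, so it has positive mean square for every $\omega$.

Duhamel's formula and \cond3 give $|\lambda b(t,\lambda\omega)-b_0(\lambda t,\omega)|\lesssim\lambda^2t$. Use this where $\lambda^2t\le1$, and the bound on $b$ elsewhere. For large $t$ we find
\[
\beta(t)=\Big(\int_{|\omega|=1}\int_0^{\sqrt t}|b_0(s,\omega)|^2\,\frac{\mathrm ds}{s}\dD\omega\Big)^{\frac12}+O(1),
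\]
which proves the claim.

\emph{Step 2: the case $D_0=0$.} The first term of \eqref{point2} can be replaced by $\mathbf 1_{|\xi|\le\xi_0}|\eD^{tD_\xi}\alpha|$, where $\alpha$ lists the coordinates of $\Pi_\xi(\varphi\cdot\nabla U+\check v_0)$. By the Gagliardo--Nirenberg--Sobolev inequality, $\|\varphi\|_{L^2}\lesssim\|\nabla\phi_0\|_{L^1}$, so $\|\alpha\|_{L^2}\lesssim E_0$. The last $r$ components of $\alpha$ are $O(|\xi||\varphi|+\|v_0\|_{L^1})=O(E_0)$. Hence $\|\eD^{tD_\xi}\alpha\|_{L^2}\lesssim E_0(1+\beta(t))\lesssim E_0$. This gives \eqref{orb} for $p=2$, and we interpolate with $p=\infty$.

\emph{Step 3: the case $D_0\neq0$.} Suppose that \eqref{orb} holds with $p=2$. Apply it with $\phi_0=0$ and $W_0=U+\eps h$, where $h$ is a real Schwartz function. Finiteness at $t=0$ forces $U(\cdot+\phi_\infty)=U$. Dividing by $\eps$ and letting $\eps\to0$ at fixed $t$ gives $\sup_t\|\eD^{tL}h\|_{L^2}<\infty$. By linearity the same holds for complex $h$. Take $\check h=\chi(\xi)q_j^\xi$ for $3\le j\le r+2$, with $\chi$ smooth, supported in $\{|\xi|<\xi_0\}$ and equal to $1$ near $0$. By \eqref{HY}, $\beta$ is bounded, contrary to Step~1.
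\end{proof}

\end{document}
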